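\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{From Words to Diagrams: A Short Proof for
Minimum-Area Self-Overlapping Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{From Words to Diagrams}
\institute{}
\maketitle

\begin{abstract}
Consider a generic closed plane curve $\gamma$.
Chang, Fasy, McCoy, Millman, and Wenk proved that the minimum homotopy area of
$\gamma$ is the cancellation norm of its Blank word, however the cables are
drawn, and that a self-overlapping decomposition with this area can be found in
polynomial time.
Their proof relies on the decomposition theorem of Fasy, Karako\c{c}, and Wenk,
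on Blank's characterization of self-overlapping curves, on two theorems of
Evans, and on generators of a mapping class group.
We give a short proof that needs none of these.
Its core is one extremal argument on van Kampen diagrams: a curve that cannot be
split at a crossing without increasing the total homotopy area bounds an
immersed disk.
The decomposition theorem follows, and one run of the folding dynamic program,
with a tie-breaking rule, finds the decomposition.
\end{abstract}

\section{Introduction}

The \emph{minimum homotopy area} of a closed plane curve is the least area,
counted with multiplicity, that must be swept to contract the curve to a point.
Chambers and Wang~\cite{cw} proposed homotopy area as a measure of similarity
between curves.

For the boundary of an immersed disk, called a \emph{self-overlapping} curve, it
is optimal to sweep the disk.
Fasy, Karako\c{c}, and Wenk~\cite{fkw} showed that every generic curve can be
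contracted optimally by cutting it at some crossings into self-overlapping
subcurves and sweeping their disks.
Their proof takes a minimum homotopy, supplied by the solution of Plateau's
problem, and removes unwanted homotopy moves from it one at a time.

Nie~\cite{nie} took an algebraic route.
He identified the minimum homotopy area with the weighted \emph{cancellation
norm}~\cite{bgkm} of a word in a free group, which a dynamic program computes.
Caroccia and Scala~\cite{cs} gave a formula of this kind for Lipschitz curves,
and Buchbinder, Kou, Krishnamoorthy, and Vixie~\cite{bkkv} study the existence
of minimizers variationally.

Chang, Fasy, McCoy, Millman, and Wenk~\cite{cfmmw} joined the geometric and the
algebraic approach.
They work with the words of Blank~\cite{blank}, which record how the curve
crosses a system of \emph{cables}, and they obtain both a minimum homotopy and a
minimum decomposition in polynomial time.
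Their proof assumes the decomposition theorem of~\cite{fkw}, Blank's
characterization of self-overlapping curves, and two decomposition theorems of
Evans~\cite{evans}.
It also follows the words through cable switches and Dehn twists, because the
cables inherited by a subcurve must be redrawn.

\subsection{Our Contributions}

We prove the main result of~\cite{cfmmw} from elementary plane topology.
For a generic curve with $n$ crossings, we show the following.
\begin{itemize}
\item The minimum homotopy area equals the cancellation norm of the Blank word,
for every cable system (Theorem~\ref{thm:norm}).
\item It also equals the least area of a self-overlapping decomposition
(Theorem~\ref{thm:sod}).
\item Such a decomposition and a minimum homotopy can be computed in $O(n^6)$
time (Corollary~\ref{cor:poly}).
\end{itemize}
The second item is the theorem of~\cite{fkw}, so it is proved here rather than
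assumed.

Section~\ref{sec:words} consists of known arguments, arranged as a cycle of
three inequalities that hold for arbitrary cables and for all subcurves.
They are Nie's lower bound~\cite{nie} and van Kampen's construction of
diagrams~\cite{vk,ls}; Riley~\cite{riley} also relates foldings to area in group
presentations.
The new step is Theorem~\ref{thm:split}, which pushes a branch point of a
minimum diagram forward along the curve until the diagram pinches at a crossing.
The surgery used there is the \emph{diamond move} of Collins and
Huebschmann~\cite{ch}.
Moving branch points by cutting and regluing is a standard device, see for
instance~\cite{cdf}, and branched extensions of plane curves go back to
Titus~\cite{titus} and Marx~\cite{marx}.

\section{Background}

We follow the terminology of~\cite{cfmmw}.

\subsection{Curves and Graphs}

A piecewise smooth closed curve $\gamma$ in the plane is \emph{generic} if its
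only self-intersections are finitely many transverse double points, the
\emph{crossings}.
Its image is a connected plane graph $G$ whose edges are directed by $\gamma$.
The vertices of $G$ are the crossings, together with vertices of degree two that
we insert so that no edge is a loop.
Each edge borders two different faces, because the winding number
$\wind(\cdot,\gamma)$ changes by one across it.

\subsection{Homotopy Area}

We regard a \emph{null-homotopy} of a closed curve $c$ as a continuous map
$H\colon\DD^2\to\R^2$ that restricts to $c$ on the boundary.
Shrinking the boundary circle across the disk to any one of its points recovers
the moving curve.
Put $N_H(q)=\#H^{-1}(q)$ and
\[
\Area(H)=\int_{\R^2}N_H(q)\,dq,\qquad
\Area_W(c)=\int_{\R^2}|\wind(q,c)|\,dq .
\]
The \emph{minimum homotopy area} $\Area_H(c)$ is the infimum of the areas of all
null-homotopies of $c$.

\subsection{Self-Overlapping Curves}

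A generic curve is \emph{self-overlapping} if it extends to an immersion, that
is, a locally injective continuous map, of the closed disk.
Both orientations are allowed, as in~\cite{fkw}.%
\footnote{For a smooth regular curve, pulling back the smooth structure of the
plane makes the immersion smooth. The topological form also covers the corners
that subcurves have.}

On the parameter circle of $\gamma$, join the two visits to each crossing by a
chord.
A \emph{vertex pairing} $\Gamma$ is a set of crossings whose chords are pairwise
disjoint.
These chords cut the disk into regions, and the arcs of the circle on one region
trace a \emph{subcurve} of $\gamma$.
A subcurve is a closed walk in $G$ that repeats no edge.
It is itself generic, and its crossings are those whose chords lie inside its
region.
We call $\Gamma$ a \emph{self-overlapping decomposition} if all its subcurves
$\gamma_i$ are self-overlapping, and then its \emph{area} is
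$\sum_i\Area_W(\gamma_i)$.

\section{From Curves to Words to Diagrams}
\label{sec:words}

In this section $c$ is any subcurve of $\gamma$, possibly $\gamma$ itself.
We turn a homotopy of $c$ into a folding, a folding into a diagram, and a
diagram back into a homotopy, never increasing the area.

\subsection{Blank Words and the Cancellation Norm}

Choose a point $p_f$ in each bounded face $f$ of $G$, and a point $p_0$ in the
unbounded face.
A \emph{cable system} $\Pi$ consists of simple paths from the points $p_f$ to
$p_0$.
They are disjoint except at $p_0$, and they cross $\gamma$ finitely often,
transversally and away from the vertices.
The \emph{Blank word} $[c](\Pi)$ lists the cables crossed by $c$, starting from
a vertex.
It has the letter $f$ where $c$ crosses the cable of $f$ from right to left, and
$\bar f=f^{-1}$ where it crosses from left to right.

A homeomorphism of the sphere that is the identity near $\gamma$ changes none of
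these words.
So we may put $p_0$ at infinity, and we may move each $p_f$ anywhere in its
face.
The punctured plane $X=\R^2\setminus\{p_f\}_f$ deformation retracts onto~$G$.
Cutting $X$ along the cables leaves a disk, so reading words identifies
$\pi_1(X)$ with the free group on the bounded faces.

A \emph{folding} of a word is a set of disjoint pairs of positions, each holding
a letter and its inverse, such that no two pairs alternate along the word.
Its \emph{area} is the total weight of the unpaired letters, where
$\wt(f)=\wt(\bar f)=\Area(f)$.
The \emph{cancellation norm} $\norm{w}$ is the least area of a folding of $w$.
These notions are unchanged by cyclic shifts.

\begin{lemma}[Free Invariance~\cite{bgkm,nie}]\label{lem:free}
Words that are equal in the free group have the same cancellation norm.
\end{lemma}

\begin{proof}
When inserting $s\bar s$, pair the two new letters.
When deleting $s\bar s$, if both letters have partners elsewhere, pair those
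partners with each other.
No pairs alternate, since the deleted letters were adjacent.
If exactly one has a partner elsewhere, that partner becomes unpaired, while an
unpaired letter of the same weight disappears.
Otherwise no other letter is affected.
The area never increases.\qed
\end{proof}

\begin{lemma}[Homotopy to Folding]\label{lem:lower}
Every null-homotopy $H$ of $c$ satisfies $\norm{[c](\Pi)}\le\Area(H)$.
\end{lemma}

\begin{proof}
Assume $\Area(H)<\infty$.
In each bounded face $f$, the points where $N_H$ is at most its mean over $f$
form a set of positive measure.
Move $p_f$ to such a point that is not a strict local minimum of $N_H$.
This is possible because any function on the plane has only countably many
strict local minima.

Surround the finitely many preimages $x$ of $p_f$ by small disjoint closed disks
$B_x$ with $H(B_x)\subset f$.
Let $d_x$ be the winding number of $H(\partial B_x)$ about $p_f$.
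We claim that
\begin{equation}\label{eq:degree}
\sum_{x\in H^{-1}(p_f)}|d_x|\le N_H(p_f).
\end{equation}
Identify the plane with $\mathbb{C}$.
If $d_x\ne0$, the lifting criterion on $B_x\setminus\{x\}$ gives
$H-p_f=g^{|d_x|}$, where $g$ is continuous on $B_x$ and $g(x)=0$.
The loop $g(\partial B_x)$ has winding number $\pm1$ about $0$, so $g(B_x)$
contains a neighborhood of $0$.
Hence every $q\ne p_f$ near $p_f$ has at least $|d_x|$ preimages in each $B_x$.
Some such $q$ has $N_H(q)\le N_H(p_f)$, which proves~\eqref{eq:degree}.%
\footnote{For piecewise smooth $H$ one can take $p_f$ to be a regular value, as
Nie does, and then $|d_x|=1$. The argument for continuous $H$ adapts the
classical fact that a plane map has only countably many branch
points~\cite{rr}.}

Outside all the small disks, $H$ takes values in $X$.
So $[c](\Pi)$ equals, in the free group, a product of words
$u_xf^{d_x}u_x^{-1}$, one for each disk.
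Pair each $u_x$ with $u_x^{-1}$.
Lemma~\ref{lem:free} and~\eqref{eq:degree} give
$\norm{[c](\Pi)}\le\sum_f N_H(p_f)\Area(f)\le\Area(H)$.\qed
\end{proof}

\subsection{Van Kampen Diagrams}

A \emph{diagram} for a closed walk in $G$ is a finite connected plane graph $D$
with a map $\varphi\colon D\to G$, taking vertices to vertices and edges to
edges, such that
\begin{itemize}
\item the \emph{outer walk}, around the unbounded face of $D$, maps to the given
walk;
\item the walk around each bounded face of $D$, called a \emph{tile}, maps to
the walk around a bounded face of $G$, in either direction.
\end{itemize}
We extend $\varphi$ so that it maps each open tile homeomorphically onto its
face.
The \emph{area} of $D$ is the sum, over the tiles, of the areas of their images.

Suppose that the outer walk visits a vertex twice.
An arc through the unbounded face joining the two visits is a Jordan curve that
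meets $D$ only at that vertex.
It \emph{separates} $D$ into two diagrams, one for each of the two closed
subwalks, and their areas add up to the area of $D$.

\begin{lemma}[Folding to Diagram]\label{lem:diagram}
From a folding $F$ of $[c](\Pi)$ one can construct a diagram for $c$ whose area
is at most the area of $F$.
\end{lemma}

\begin{proof}
Delete the unpaired letters from right to left, using the identity
$usv=(usu^{-1})\,uv$.
The remaining word is fully paired, so it cancels from the innermost pairs
outward.
Thus $[c](\Pi)$ is the product of the factors $usu^{-1}$.
For $s=f^{\pm1}$, such a factor is the word of a loop that follows $c$ up to the
letter~$s$, runs beside the cable to $p_f$, circles $p_f$ once, and returns the
same way.
This loop retracts to a \emph{lasso} $\alpha\beta\alpha^{-1}$ in $G$, where
$\beta$ goes once around $f$.

Draw each lasso as a path ending at a tile, and arrange the paths in order
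around a common initial vertex.
This is a diagram, with the area of $F$, for a walk homotopic to $c$ in $G$.
Now repeat the following while two consecutive steps $y\to x\to z$ of the outer
walk map to an edge and its reverse.
If $y\ne z$, glue the two edges together across the unbounded face.
If $y=z$, separate the diagram at $y$ and discard the part bounded by the two
steps.
Each operation cancels the two steps and adds no tile.
We end with a walk that has no backtracking and is homotopic to $c$ with fixed
endpoints.
In a graph such a walk is unique, so it is~$c$.\qed
\end{proof}

\begin{lemma}[Diagram to Homotopy]\label{lem:homotopy}
A diagram for $c$ gives a null-homotopy of $c$ with the same area.
\end{lemma}

\begin{proof}
Enclose $D$ in a disk.
Push the annulus between the boundary circle and $D$ onto the outer walk, and
then apply $\varphi$.
A point of a face has one preimage for each tile over that face, and $G$ has
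measure zero.\qed
\end{proof}

The last three lemmas together prove the following.

\begin{theorem}[Area Equals Norm]\label{thm:norm}
For every cable system $\Pi$ of $\gamma$ and every subcurve $c$ of $\gamma$,
\[
\Area_H(c)=\norm{[c](\Pi)}=\min\{\Area(D): D\text{ is a diagram for }c\}.
\]
\end{theorem}

In particular, the norm does not depend on the cables.
We also recover the known equality $\Area_H(c)=\Area_W(c)$ for self-overlapping
$c$.
Indeed, an immersion $H$ has constant orientation, so $N_H=|\wind(\cdot,c)|$ off
the curve and $\Area_H(c)\le\Area_W(c)$.
Conversely, the exponents of $f$ in $[c](\Pi)$ sum to $\wind(p_f,c)$, so every
folding has area at least $\Area_W(c)$.

\begin{remark}[Nie's Words]
We do not need the equivalence of Blank's and Nie's words proved
in~\cite{cfmmw}, but we recall their argument for completeness.
Fix a breadth-first spanning tree of the dual graph, rooted at the unbounded
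face.
Let $e_f,e_1,\dots,e_r$ be the edges separating a face $f$ from its parent and
its children, listed and oriented counterclockwise around $f$.
Given the words $w_i$ of the edges $e_i$, Nie's word for $e_f$ is
$w_r^{-1}\cdots w_1^{-1}$ with the letter $f$ inserted at any position.
If the cables follow the tree, those entering $f$ are disjoint and all leave
through $e_f$, where they spell $w_r^{-1}\cdots w_1^{-1}$.
They cut $f$ into one strip for each position, and the cable of $f$ may start in
any strip.
So the two constructions offer the same choices and produce the same words.
\end{remark}

\section{Diagrams and Self-Overlapping Decompositions}

We first show that a curve which cannot be split for free is self-overlapping.
We then let the dynamic program make as many free splits as it can.

\subsection{Minimum Diagrams and Immersed Disks}

Call a crossing of $\gamma$ \emph{free} if the two subcurves it defines satisfy
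\[
\Area_H(\gamma_1)+\Area_H(\gamma_2)\le\Area_H(\gamma).
\]
A diagram for $\gamma$ is \emph{minimum} if its area is $\Area_H(\gamma)$.
One exists by Theorem~\ref{thm:norm}.

\begin{theorem}[Split or Immerse]\label{thm:split}
If a generic curve $\gamma$ has no free crossing, then every minimum diagram for
$\gamma$, with its tiles, is a closed disk immersed by $\varphi$.
In particular, $\gamma$ is self-overlapping.
\end{theorem}

\begin{proof}
Number the edges of $G$ as $1,\dots,m$ along $\gamma$, so that edge $m$ borders
the unbounded face.
Each edge of a diagram inherits a direction and a \emph{label} from its image.
Steps 1 and 2 apply to every minimum diagram $D$.

\smallskip\noindent\emph{Step 1: The outer walk is a simple cycle.}
A vertex visited twice would map to a crossing.
Separating $D$ there and applying Lemma~\ref{lem:homotopy} to both parts would
show that this crossing is free.
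So $D$ with its tiles is a closed disk.
Call the vertices and edges on its boundary \emph{outer}, and the others
\emph{inner}.
Exactly one outer edge has each label.

\smallskip\noindent\emph{Step 2: The two sides of an inner edge map to different
faces.}
Suppose that both sides of an inner edge $a$ map to $f$.
The walk around $f$ uses $\varphi(a)$ only once.
Hence $a$ lies on two distinct tiles, with boundaries $a\alpha$ and $a\alpha'$
such that $\varphi(\alpha)=\varphi(\alpha')$.
Erase $a$.
The boundary of the merged face has a contractible image in $G$, so we may map
this whole face into $G$.
The construction of Lemma~\ref{lem:homotopy} now gives a null-homotopy of area
$\Area_H(\gamma)-2\Area(f)$, which is impossible.

It follows that $\varphi$ is locally injective away from the vertices.
Moreover, as we turn around a vertex $x$ from tile to tile, the image turns
around $\varphi(x)$ without reversing direction.
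Define a \emph{fork} to be two distinct edges with the same tail and the same
label.
We obtain three facts.
\begin{enumerate}
\item[(i)] No inner edge has label $m$, since edge $m$ borders only one bounded
face.
\item[(ii)] If $x$ is an inner vertex, every edge leaving $\varphi(x)$ is the
image of an edge leaving $x$, since the image makes at least one full turn.
\item[(iii)] If $\varphi$ is not locally injective at $x$, there is a fork at
$x$.
For inner $x$, the image makes at least two full turns.
For outer $x$, start at the outer edge leaving $x$; the image completes a full
turn, and there we meet a second edge with the same label.
\end{enumerate}

\noindent\emph{Step 3: No minimum diagram has a fork.}
By (iii), this will finish the proof.
Suppose otherwise, and call a fork \emph{outer} if it contains an outer edge.
Among all forks in all minimum diagrams, choose an outer one if possible and,
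subject to that, one with the largest label $t$.
Let its edges be $a\colon x\to y$ and $b\colon x\to z$, in the diagram $D$.
At most one of them is outer, so we may assume that $b$ is inner.
Then $t<m$ by~(i).

If $y=z$, then $a$ and $b$ enclose at least one tile.
Removing what they enclose and gluing $a$ to $b$ gives a diagram of smaller
area.
So $y\ne z$, and as $G$ has no loops, $a\cup b$ is a simple path.
Slit the sphere $\R^2\cup\{\infty\}$ along this path, and close the four-sided
hole the other way, as in Figure~\ref{fig:diamond}.
The result is again a sphere, and every face, including the unbounded one, keeps
its boundary labels.
We thus have a minimum diagram $D'$ in which $y$ and $z$ have become one vertex.
By Step~1 for $D'$, they were not both outer in $D$.

Suppose that one of $y$ and $z$ is outer.
By (ii), the outer edge leaving it has the same label as some edge leaving the
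other, and these form an outer fork in~$D'$.
The chosen fork is therefore outer too, so $a$ is the outer edge with label~$t$.
But then the outer vertex is $y$, and the new outer fork has label $t+1$.
This contradicts our choice.

Suppose instead that $y$ and $z$ are both inner.
Then the chosen fork is not outer.
By (ii), an edge with label $t+1$ leaves each of $y$ and $z$, and these form a
fork in $D'$.
Whether or not it is outer, this again contradicts our choice.\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,fill,inner sep=1.2pt}]
  \node[v,label=below:$y$] (y) at (-1.1,0) {};
  \node[v,label=below:$x$] (x) at (0,0) {};
  \node[v,label=below:$z$] (z) at (1.1,0) {};
  \draw[->,thick] (x) -- node[above] {$a$} (y);
  \draw[->,thick] (x) -- node[above] {$b$} (z);
  \node at (2,0) {$\Longrightarrow$};
  \fill[gray!20] (2.9,0) -- (4,.7) -- (5.1,0) -- (4,-.7) -- cycle;
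  \node[v,label=below:$y$] (y1) at (2.9,0) {};
  \node[v,label=below:$z$] (z1) at (5.1,0) {};
  \node[v,label=above:$x'$] (u1) at (4,.7) {};
  \node[v,label=below:$x''$] (d1) at (4,-.7) {};
  \draw[->,thick] (u1) -- (y1); \draw[->,thick] (u1) -- (z1);
  \draw[->,thick] (d1) -- (y1); \draw[->,thick] (d1) -- (z1);
  \node at (6,0) {$\Longrightarrow$};
  \node[v,label=right:{$y=z$}] (c) at (7.1,0) {};
  \node[v,label=above:$x'$] (u2) at (7.1,.7) {};
  \node[v,label=below:$x''$] (d2) at (7.1,-.7) {};
  \draw[->,thick] (u2) -- (c); \draw[->,thick] (d2) -- (c);
\end{tikzpicture}
\caption{The diamond move. Slitting the fork opens a hole (gray) whose four
sides have the same label. We glue together the two sides leaving $x'$, and
likewise the two sides leaving $x''$.}
\label{fig:diamond}
\end{figure}

\subsection{Min-Area Decomposition in Polynomial Time}

The \emph{combined word}~\cite{cfmmw} of $\gamma$ lists both the cable letters
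and the visits to crossings, in their order along $\gamma$.
We give crossing symbols weight zero, and we allow a folding to pair the two
occurrences of a crossing.
As before, no two pairs may alternate.
Call a folding of the combined word \emph{optimal} if it has minimum area and,
subject to that, pairs as many crossings as possible.

\begin{theorem}[Folding to Decomposition]\label{thm:sod}
For every generic curve $\gamma$ and every cable system $\Pi$, the crossings
paired by an optimal folding form a self-overlapping decomposition of area
$\Area_H(\gamma)$.
No self-overlapping decomposition has smaller area.
\end{theorem}

\begin{proof}
The crossings paired by any folding form a vertex pairing $\Gamma$, and each
pair of cable letters lies within one region of $\Gamma$.
So a folding that pairs exactly the crossings in $\Gamma$ amounts to a folding
of $[\gamma_i](\Pi)$ for each subcurve $\gamma_i$ of $\Gamma$.
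By Theorem~\ref{thm:norm}, the least area of such a folding is
\[
\cost(\Gamma)=\sum_i\Area_H(\gamma_i).
\]
Unpairing the crossings does not change the area, so
$\cost(\Gamma)\ge\cost(\emptyset)=\Area_H(\gamma)$.
The cost of a self-overlapping decomposition is its area, which proves the last
assertion.

Now let $\Gamma$ come from an optimal folding.
It is a largest vertex pairing of cost $\Area_H(\gamma)$.
If some subcurve had a free crossing $v$, then $\Gamma\cup\{v\}$ would be a
larger vertex pairing of no greater cost.
So Theorem~\ref{thm:split} applies to each subcurve, viewed as a generic curve
with its own graph, and each is self-overlapping.\qed
\end{proof}

\begin{corollary}[Polynomial Time]\label{cor:poly}
Given the plane graph and the face areas of a generic curve with $n\ge1$
crossings, one can compute a minimum-area self-overlapping decomposition, an
immersed disk for each subcurve, and a minimum homotopy in $O(n^6)$ steps.
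Adding or comparing two areas counts as one step.
\end{corollary}

\begin{proof}
Draw the cables side by side along a spanning tree of the dual graph.
Each cable visits each face at most once, so the combined word $s_1\cdots s_L$
has length $L=O(n^2)$.
Score a folding by the pair consisting of its area and minus the number of
crossings it pairs.
Let $M(i,j)$ be the lexicographically least score for $s_i\cdots s_j$, with
$M(i,j)=(0,0)$ if $i>j$.
Let $\varepsilon_j$ be $1$ if $s_j$ is a crossing, and $0$ otherwise.
As in the usual recurrence~\cite{nj,nie}, the last symbol is either unpaired or
paired with some $s_k$, so
\[
M(i,j)=\min
\begin{cases}
M(i,j-1)+(\wt(s_j),0),\\
\min_k\,\bigl[M(i,k-1)+M(k+1,j-1)\bigr]-(0,\varepsilon_j),
\end{cases}
\]
where $i\le k<j$ and $s_k$ may be paired with $s_j$.
This finds an optimal folding, and with it the decomposition, in
$O(L^3)=O(n^6)$ steps.

Next, for each subcurve with its own graph, compute a minimum-area folding of
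its Blank word in the same way, and apply Lemma~\ref{lem:diagram}.
The passage of a cable through a face retracts to part of the boundary of that
face, so each of the $O(n^2)$ lassos has $O(n)$ edges.
The subcurves have at most $n$ crossings in total, so the time bound is
unchanged.
The resulting diagrams are minimum, and hence immersed disks by
Theorem~\ref{thm:split}.

Finally, the regions of the decomposition form a tree.
Working from the leaves to the root, sweep each subcurve across its disk to the
crossing that joins it to its parent, and sweep the root subcurve to a point.
The total area swept is $\Area_H(\gamma)$.\qed
\end{proof}

\begin{remark}[Maximal Foldings]
The last theorem of~\cite{cfmmw} asserts that every \emph{maximal} folding has
the area of some self-overlapping decomposition.
It is applied there only to foldings of minimum area, for which it follows from
Theorems~\ref{thm:norm} and~\ref{thm:sod}.
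Maximality under inclusion is not enough.
Take a horizontal chain of three lobes $a,b,c$ with winding numbers $1,-1,1$.
The winding numbers of a self-overlapping curve do not change sign, so the only
self-overlapping decomposition uses both crossings and has area
$\Area(a)+\Area(b)+\Area(c)$.
Cables drawn straight up give the word $a\bar bc$.
Twisting them once along a circle that encloses $p_a$ and $p_b$ and meets the
curve twice gives $ba\,a\bar b\,\bar a\bar b\,c$.
The folding that pairs only the first and fourth letters cannot be extended, yet
its area is $3\Area(a)+\Area(b)+\Area(c)$.
\end{remark}

\end{document}
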